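\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\IOm}{\mathrm{I}\Omega}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sm}{\mathrm{sm}}
\let\ol=\overline
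\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\title[Characteristic cycles for symplectic singularities]{Characteristic cycles for symplectic singularities and the singular support of the intersection complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular support of the intersection complex of an arbitrary variety with symplectic singularities. It is the union of the conormal bundles of all of the symplectic leaves, and each leaf occurs in the characteristic cycle with multiplicity at least the total dimension of the local intersection cohomology along it. To prove this we show that the matrix converting stalk Euler characteristics into microlocal multiplicities has nonnegative entries, by identifying these entries with numbers of zeros of holomorphic vector fields. The results apply in particular to Nakajima quiver varieties, character varieties and moduli spaces of Higgs bundles.
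\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
In this paper we determine which symplectic leaves of a symplectic singularity contribute to the characteristic cycle of its intersection complex. The answer is that all of them do. We do not assume that the singularity has a symplectic resolution, or that it carries a Hamiltonian action of any group.
\smallbreak
We deduce this from a positivity theorem for complex links. Evens and Mirkovi\'c \cite{EM99}, and later Finkelberg and Kubrak \cite{FK15}, showed that in the presence of enough symmetry the microlocal multiplicities of a sheaf are equal to the Euler characteristics of its stalks. In general there are correction terms. We prove that their coefficients are never negative.

\subsection{Characteristic cycles and torus actions}
\label{torus_sec}
We start with the cases that are already understood. All varieties are complex. Following Beauville \cite{Bea00}, a \textit{symplectic variety} is a normal variety $X$ with an algebraic symplectic form $\sigma$ on its smooth locus $X^{\sm}$, such that $\sigma$ extends to a regular 2-form on a resolution of $X$. Such a variety is stratified by finitely many symplectic leaves. All of our questions are local on $X$, and so we fix a closed embedding of $X$ into a smooth variety $Z$.
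\smallbreak
Let $\CF$ be a bounded complex of sheaves of vector spaces on $X$, constructible with respect to the leaves. It has a characteristic cycle
\[
\CC(\CF)=\sum_S m_S(\CF)\,[\ol{T^*_SZ}],
\]
where the sum is over leaves. If $\CF$ is perverse, the \textit{microlocal multiplicities} $m_S(\CF)$ are nonnegative, and the support of $\CC(\CF)$ is the singular support $\SSupp(\CF)$. For $x\in S$ we set
\[
\chi_S(\CF)\coloneqq\sum_i(-1)^i\dim\CH^i(\CF)_x,\qquad\qquad h_S(\CF)\coloneqq\sum_i\dim\CH^i(\CF)_x.
\]
The index formula of Dubson and Kashiwara (see \cite[Thm.2.1]{FK15}) states that
\begin{equation}
\label{DK}
m_S(\CF)=\chi_S(\CF)+\sum_{S'\neq S,\; S\subset\ol{S'}}n_{S,S'}\,\chi_{S'}(\CF),\qquad\quad n_{S,S'}=-\chi_c(L_S\cap S').
\end{equation}
Here $L_S$ is the \textit{complex link} of $S$ in $X$, i.e. the Milnor fibre of a general linear function on a transverse slice to $S$. The usual signs are absent because leaves have even dimension. We write $\ICS_X$ for the intersection complex with complex coefficients, normalised to be perverse.

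\begin{theorem}[\cite{EM99,FK15}]
\label{EMFK}
Let $X$ be a transverse slice in an affine Grassmannian or a double affine Grassmannian, or an affine hypertoric variety. Then $n_{S,S'}=0$ for $S\neq S'$, and $m_S(\ICS_X)=h_S(\ICS_X)$ for every leaf $S$.
\end{theorem}

The proof finds a compact torus acting on $L_S$ without fixed points. This torus comes from a Hamiltonian action on the slice with an isolated fixed point.

\subsection{Characteristic cycles for general symplectic singularities}
\label{general_sec}
Finkelberg and Kubrak point out in \cite[Sec.1.1]{FK15} that Nakajima quiver varieties, outside of finite and affine type A, are not covered by this method. Quiver varieties are the local models for moduli spaces of Higgs bundles, of local systems on Riemann surfaces, and of sheaves on K3 surfaces. As far as we know, even the support of $\CC(\ICS_X)$ has not been determined for these spaces in general. There are three difficulties in going beyond Theorem \ref{EMFK}:
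\begin{enumerate}
\item A symplectic singularity need not carry any Hamiltonian torus action.
\item The conclusion of the theorem can fail. For the Kleinian singularities of types D and E one has $h_{\{0\}}(\ICS_X)=1$ and $m_{\{0\}}(\ICS_X)=2$ \cite{FK15}.
\item Every term in \eqref{DK} is a product of Euler characteristics, so a priori the terms may cancel.
\end{enumerate}
Such cancellation is common outside of symplectic geometry, even when all strata have even dimension. For example, the variety of $2\times 3$ matrices of rank at most one is a four-dimensional isolated singularity, with $\chi_{\{0\}}(\ICS_X)=2$ and $m_{\{0\}}(\ICS_X)=0$. Indeed the characteristic cycle of the intersection complex is irreducible for every Schubert variety in a Grassmannian \cite{BFL90}.

\subsection{The positivity theorems}
Our main result says that on a symplectic variety there is no cancellation. Half of the equality in Theorem \ref{EMFK} holds in complete generality.

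\begin{thmx}
\label{thmA}
Let $X$ be a symplectic variety, and let $\CF$ be a semisimple perverse sheaf of complex vector spaces on $X$, constructible with respect to the leaves. Then
\[
m_S(\CF)\geq h_S(\CF)
\]
for every leaf $S$. In particular
\[
\SSupp(\ICS_X)=\bigcup_{S}T^*_SZ,
\]
and more generally $\SSupp(\ICS_{\ol{S'}})=\bigcup_{S\subset\ol{S'}}T^*_SZ$ for every leaf $S'$.
\end{thmx}

The geometric content of Theorem \ref{thmA} is the following statement, which does not mention sheaves. A precise form of its second sentence is given in Theorem \ref{count}.

\begin{thmx}
\label{thmB}
Let $X$ be a symplectic variety. Then $n_{S,S'}\geq 0$ for all leaves $S\subset\ol{S'}$. Moreover, if $f$ has a stratified Morse critical point at $x\in S$, then $n_{S,S'}$ is the number of zeros on $S'$, near $x$, of a general small perturbation of the Hamiltonian vector field of $f$.
\end{thmx}

To see how this works, take the $D_4$ singularity $x^2+y^3+z^3=0$ and $f=z$. Up to a scalar, the Hamiltonian vector field of $f$ is $3y^2\partial_x-2x\partial_y$. Adding a small multiple of the Euler vector field gives
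\[
(3y^2+3\epsilon x)\partial_x+(2\epsilon y-2x)\partial_y+2\epsilon z\partial_z.
\]
This vanishes at the origin and at the smooth point $(-\epsilon^3,-\epsilon^2,0)$, and these two zeros account for $m_{\{0\}}(\ICS_X)=2$. Note that the perturbation is \textit{not} Hamiltonian. We do not give a closed formula for the numbers $n_{S,S'}$.

\subsection{Ingredients}
We measure vector fields by Euler classes of Nash bundles. This technique goes back to MacPherson \cite{Mac74} and Brasselet and Schwartz \cite{BS81}, and was developed for functions and 1-forms in \cite{BMPS04,EG05}. We use the Poisson structure to replace the gradient of a Morse function by a holomorphic vector field. We then use Kaledin's conjecture, that symplectic singularities are locally conical, to make all of the zeros of this vector field nondegenerate. That conjecture was proved under additional hypotheses by Namikawa and Odaka \cite{NO25}, and in general in \cite{XZG26}.
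\smallbreak
To pass from Theorem \ref{thmB} to Theorem \ref{thmA} we need the stalks of $\ICS_X$ to vanish in odd degrees. When $X$ has a symplectic resolution this follows from work of Kaledin \cite{Kal06}. We give a proof of the general case in Appendix \ref{parity_app}, for which we claim no originality. It rests on a support estimate for the graded de Rham complex. An estimate of this kind for conical symplectic singularities, also obtained by extending across the vertex, appears in work of Liang \cite[App.B]{Lia26}.

\section{Background on symplectic singularities}
\subsection{Leaves and cones}
Let $X$ be a symplectic variety. By normality, the Poisson bracket on $X^{\sm}$ extends to $\CO_X$. Set $X_0=X$, and let $X_{i+1}$ be the reduced singular locus of $X_i$. The \textit{leaves} of $X$ are the connected components of the smooth varieties $X_i\setminus X_{i+1}$. We denote by $S_z$ the leaf through $z$.

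\begin{theorem}[{\cite[Thm.2.3, Thm.2.5]{Kal06}}]
\label{Kaledin}
Each leaf is a locally closed Poisson subvariety, on which the Poisson structure is nondegenerate. The normalisation of the closure of a leaf is a symplectic variety.
\end{theorem}

A symplectic variety is \textit{conical} if it is the spectrum of a graded ring $R=\bigoplus_{w\geq 0}R_w$ with $R_0=\BC$, and $\sigma$ is homogeneous of some weight $\ell>0$. We denote the vertex by $0$.

\begin{theorem}[{\cite[Thm.6.2]{XZG26}}]
\label{conical}
For every point $q$ of a symplectic variety $X$ there is a conical symplectic variety $C$ and an isomorphism of $\BC$-algebras $\widehat{\CO}_{X,q}\cong\widehat{\CO}_{C,0}$.
\end{theorem}

By Artin approximation \cite[Cor.2.6]{Art69}, the pointed varieties $(X,q)$ and $(C,0)$ then have a common \'etale neighbourhood.

\subsection{Vector fields}
From here until the end of \S\ref{zeros_sec} we assume that $X$ is a closed subvariety of $Z=\BC^N$. We set
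\[
\Theta\coloneqq\Der_{\BC}(\CO(X)),
\]
a finitely generated $\CO(X)$-module. Each $u\in\Theta$ is the restriction of a polynomial vector field on $\BC^N$ preserving the ideal of $X$, and we regard $u$ as a map $X\rightarrow\BC^N$.
\smallbreak
If $u(q)=0$ then $u$ acts on $\Fm_q/\Fm_q^2$. The transposed endomorphism of the Zariski tangent space $T_qX$ is the \textit{linearisation} of $u$ at $q$. It is the restriction to $T_qX$ of the Jacobian matrix of any polynomial extension of $u$. We call $q$ a \textit{nondegenerate zero} of $u$ if the linearisation is invertible.

\begin{lemma}
\label{fields}
\begin{enumerate}
\item For every $z\in X$ we have $T_zS_z=\{u(z)\mid u\in\Theta\}$.
\item If $z$ and $z'$ lie on the same leaf, there is an isomorphism of analytic germs $(\BC^N,z)\cong(\BC^N,z')$ preserving every leaf. The leaves form a Whitney stratification.
\item Every $q\in X$ is a nondegenerate zero of some $u\in\Theta$.
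\end{enumerate}
\end{lemma}
\begin{proof}
The local flow of a polynomial extension of $u\in\Theta$ preserves $X$. So it preserves each $X_i$, and thus each leaf, and $u$ is tangent to the leaves. By Theorem \ref{Kaledin}, the Hamiltonian vector fields already span the tangent spaces of the leaves. This proves (1).
\smallbreak
Since leaves are connected, it follows that compositions of local flows act transitively on each leaf. This gives the first claim in (2), and shows that the closure of a leaf is a union of leaves. The Whitney conditions hold at a general point of each leaf \cite{Whi65}, and therefore at all points.
\smallbreak
For (3), we transport the Euler derivation of $C$ along the isomorphism of Theorem \ref{conical}. The result is a derivation $e$ of $\widehat{\CO}_{X,q}$, which preserves $\Fm_q$ and acts on $\Fm_q/\Fm_q^2$ with positive eigenvalues. By flatness of completion, the module of continuous derivations of $\widehat{\CO}_{X,q}$ is $\widehat{\Theta}=\Theta\otimes\widehat{\CO}_{X,q}$. Any $u\in\Theta$ congruent to $e$ modulo $\Fm_q^2\widehat{\Theta}$ has the required property.
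\end{proof}

\subsection{Euler obstructions}
\label{Eu_sec}
Let $S$ be a leaf of dimension $d$. The \textit{Nash blowup} $\nu\colon N_S\rightarrow\ol{S}$ is the closure of $\{(z,T_zS)\mid z\in S\}$ in the product of $\ol{S}$ with the Grassmannian of $d$-planes in $\BC^N$. We denote by $\CT$ its tautological rank $d$ bundle. By Lemma \ref{fields}(1) and continuity,
\begin{equation}
\label{WhitA}
T\supset T_zS_z\qquad\textrm{for all }(z,T)\in N_S.
\end{equation}

We give $\BC^N$ the Hermitian product $\langle w,w'\rangle=\sum_iw_i\ol{w'_i}$, and denote by $\pr_T$ the orthogonal projection onto a subspace $T$. For $q\in X$, the section $(z,T)\mapsto\pr_T(z-q)$ of $\CT$ has no zeros over a small punctured neighbourhood of $q$. MacPherson's \textit{local Euler obstruction} $\Eu_{\ol{S}}(q)$ is the Euler class of $\CT$, localised by this section and evaluated on the fundamental class \cite{Mac74}.
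\smallbreak
The number $\Eu_{\ol{S}}(q)$ depends only on the analytic germ $(\ol{S},q)$. So by Lemma \ref{fields}(2) the function $\Eu_{\ol{S}}$ is constant on leaves. It equals $1$ on $S$ and vanishes outside $\ol{S}$. It follows that every function $\alpha\colon X\rightarrow\BZ$ that is constant on leaves has a unique expansion
\[
\alpha=\sum_Sc_S(\alpha)\Eu_{\ol{S}}.
\]
Since leaves have even dimension, Kashiwara's index theorem \cite{Kas73} (see also \cite[Sec.3]{MS21}) states that $m_S(\CF)=c_S(\alpha)$, where $\alpha$ is the stalkwise Euler characteristic of $\CF$. In particular the numbers in \eqref{DK} are
\begin{equation}
\label{ndef}
n_{S,S'}=c_S(\mathbf{1}_{S'}).
\end{equation}
We use \eqref{ndef} to define $n_{S,S'}$ for all pairs of leaves. Then $n_{S,S}=1$, and $n_{S,S'}=0$ unless $S\subset\ol{S'}$.

\section{Counting zeros of vector fields}
\label{zeros_sec}
Throughout this section $\alpha\colon X\rightarrow\BZ$ is a function that is constant on leaves.

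\subsection{Indices}
Let $U\subset X$ be open in the analytic topology, and let $a\colon U\rightarrow\BC^N$ be continuous. We define
\[
D(a)\coloneqq\{z\in U\mid a(z)\perp T_zS_z\}.
\]
By Lemma \ref{fields}(1), this set is cut out by the equations $\langle u(z),a(z)\rangle=0$ for $u\in\Theta$, and so it is closed in $U$. If $a\in\Theta$, then $D(a)$ is the zero locus of $a$ in $U$.
\smallbreak
Assume that $D(a)$ is compact. For each leaf $S$ we consider the section
\[
s_a(z,T)=\pr_T(a(z))
\]
of $\CT$ over $\nu^{-1}(U)\subset N_S$. By \eqref{WhitA}, its zeros lie in the compact set $\nu^{-1}(D(a))$. So $s_a$ defines a localised Euler class in $\HO^{2\dim(S)}_c(\nu^{-1}(U),\BZ)$. We denote by $\ind_S(a,U)$ its value on the fundamental class, and set
\[
\ind(a,U;\alpha)\coloneqq\sum_Sc_S(\alpha)\ind_S(a,U).
\]
As always for localised Euler classes, the index has the following properties.
\begin{itemize}
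\item (Additivity) If $D(a)$ is contained in a union of disjoint open subsets $U_1,\ldots,U_k$ of $U$, then $\ind(a,U;\alpha)=\sum_j\ind(a,U_j;\alpha)$.
\item (Homotopy invariance) If $a_t$ is a continuous family for $t\in[0,1]$, and all of the sets $D(a_t)$ lie in one compact subset of $U$, then $\ind(a_0,U;\alpha)=\ind(a_1,U;\alpha)$.
\end{itemize}

\begin{proposition}
\label{local_index}
Let $q$ be a nondegenerate zero of $u\in\Theta$. Then $q$ is an isolated zero, and $\ind(u,U;\alpha)=\alpha(q)$ for every sufficiently small neighbourhood $U$ of $q$.
\end{proposition}
\begin{proof}
Let $A$ be the linearisation of $u$ at $q$. The polynomial $\det((1-s)A+s)$ does not vanish at $s=0$ or $s=1$. So there is a path $\gamma\subset\BC$ from $0$ to $1$ that avoids its roots. For $s\in\gamma$ we set
\[
a_s(z)=(1-s)u(z)+s(z-q).
\]
We claim that $D(a_s)=\{q\}$ for all $s\in\gamma$, if $U$ is small enough.
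\smallbreak
If not, there are $s_k\in\gamma$ and points $z_k\in D(a_{s_k})\setminus\{q\}$ tending to $q$. Passing to a subsequence, we may assume that $s_k\rightarrow s\in\gamma$, that all $z_k$ lie on the same leaf $S$, that the spaces $T_k=T_{z_k}S$ converge to a subspace $T$, and that
\[
w_k\coloneqq\frac{z_k-q}{\lvert z_k-q\rvert}\rightarrow w.
\]
Then $w$ is a unit vector in $T_qX$. Whitney's condition (b) always holds relative to a point \cite{Whi65}, so $w\in T$, and $\pr_{T_k}(w_k)\rightarrow w$. Since $u(z_k)\in T_k$, we have
\[
0=\frac{\pr_{T_k}(a_{s_k}(z_k))}{\lvert z_k-q\rvert}=(1-s_k)\frac{u(z_k)}{\lvert z_k-q\rvert}+s_k\pr_{T_k}(w_k).
\]
In the limit this reads $(1-s)Aw+sw=0$, contradicting the choice of $\gamma$.
\smallbreak
The case $s=0$ of the claim says that $q$ is an isolated zero. By homotopy invariance and the definition of the Euler obstruction,
\[
\ind(u,U;\alpha)=\ind(a_1,U;\alpha)=\sum_Sc_S(\alpha)\Eu_{\ol{S}}(q)=\alpha(q).\qedhere
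\]
\end{proof}

\subsection{Hamiltonian vector fields}
Fix a leaf $S$. A polynomial $f$ has a \textit{stratified Morse critical point} at $x\in S$ if $f\lvert_S$ has a nondegenerate critical point at $x$, and
\begin{equation}
\label{generic_cov}
(x,d_xf)\notin\ol{T^*_{S'}Z}\qquad\textrm{for all leaves }S'\neq S.
\end{equation}
Such pairs $(f,x)$ exist. Indeed, the closures of the conormal bundles are distinct irreducible varieties of dimension $N$, so a general point of $T^*_SZ$ lies on none of the others. We take a linear function with this differential, and add a general quadratic form centred at $x$.

\begin{proposition}
\label{ham_index}
Let $f$ have a stratified Morse critical point at $x\in S$, and let $v=\{f,-\}\in\Theta$. Then $x$ is an isolated zero of $v$, and $\ind(v,U;\alpha)=c_S(\alpha)$ for every sufficiently small neighbourhood $U$ of $x$.
\end{proposition}
\begin{proof}
Define $\nabla f\colon X\rightarrow\BC^N$ by $\langle w,\nabla f(z)\rangle=d_zf(w)$. Then $D(\nabla f)$ is the set of points $z$ at which $f\lvert_{S_z}$ is critical. The Poisson structure on each leaf is nondegenerate, so this is also the zero locus of $v$. By the Morse condition we can shrink $U$ so that $D(\nabla f)=\{x\}$. We may also assume that $U\cap\ol{S}=U\cap S$.
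\smallbreak
First we calculate the index of $\nabla f$. Let $S'\neq S$. A zero of $s_{\nabla f}$ on $N_{S'}$ over $U$ would be a pair $(x,T)$, with $T$ a limit of tangent spaces to $S'$ that is annihilated by $d_xf$. This is excluded by \eqref{generic_cov}, and so $\ind_{S'}(\nabla f,U)=0$. For $S$ itself, the Nash bundle over $U$ is the tangent bundle of $S$, and $s_{\nabla f}$ is the gradient of $\mathrm{Re}(f)\lvert_S$. This real function has a nondegenerate critical point at $x$, of Morse index $\dim_{\BC}(S)$, which is even. So $\ind_S(\nabla f,U)=1$, and
\[
\ind(\nabla f,U;\alpha)=c_S(\alpha).
\]

Now set $a_t=(1-t)\nabla f+tv$. Since $\langle v,\nabla f\rangle=\{f,f\}=0$, we have
\[
\langle v,a_t\rangle=t\lvert v\rvert^2.
\]
The vector field $v$ is tangent to the leaves and nonzero on $U\setminus\{x\}$. So $D(a_t)\subset\{x\}$ for $t>0$, as well as for $t=0$. The result follows from homotopy invariance.
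\end{proof}

\subsection{General vector fields}
Let $u_1,\ldots,u_k$ generate $\Theta$ as an $\CO(X)$-module. We call a finite-dimensional subspace $W\subset\Theta$ \textit{large} if it contains the product of each $u_i$ with each affine linear function on $\BC^N$. For such $W$, the map $W\rightarrow\Theta/\Fm_q^2\Theta$ is surjective for every $q\in X$.

\begin{proposition}
\label{general_field}
Let $W\subset\Theta$ be large. There is a dense Zariski open subset $W^{\circ}\subset W$ such that every zero of every $u\in W^{\circ}$ is nondegenerate.
\end{proposition}
\begin{proof}
For a leaf $S$, set
\[
P_S=\{(q,u)\in S\times W\mid u(q)=0\}.
\]
By Lemma \ref{fields}(1) this is the kernel of a surjection of vector bundles $S\times W\rightarrow TS$. So $P_S$ is irreducible, of dimension $\dim(W)$.
\smallbreak
Let $P'_S\subset P_S$ be the locus where the zero is degenerate. It is Zariski closed, since it is the image of the closed subset of $P_S\times\BP^{N-1}$ consisting of triples $(q,u,[w])$ for which $w$ lies in $T_qX$ and is killed by the linearisation. Elements of $\Fm_q^2\Theta$ vanish at $q$ with zero linearisation. So Lemma \ref{fields}(3) and the largeness of $W$ give $P'_S\neq P_S$, and thus $\dim(P'_S)<\dim(W)$. We let $W^{\circ}$ be the complement of the closures of the images of the finitely many $P'_S$.
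\end{proof}

We can now prove the precise form of Theorem \ref{thmB}.

\begin{theorem}
\label{count}
Let $f$ have a stratified Morse critical point at $x\in S$, and let $U$ be the intersection of $X$ with a sufficiently small open ball around $x$. Let $W\subset\Theta$ be a large subspace containing $v=\{f,-\}$, and let $u\in W^{\circ}$ be sufficiently close to $v$. Then for every leaf $S'$,
\[
n_{S,S'}=\#\{q\in U\cap S'\mid u(q)=0\}.
\]
\end{theorem}
\begin{proof}
We choose the ball so that Proposition \ref{ham_index} applies, and $x$ is the only zero of $v$ in the compact set $\ol{U}$. If $u$ is close to $v$, then none of the vector fields $(1-t)v+tu$, for $t\in[0,1]$, has a zero on $\ol{U}\setminus U$. Their zeros in $U$ therefore lie in a single compact subset of $U$. The zeros of $u$ are nondegenerate, hence isolated, so there are finitely many in $U$. Applying Proposition \ref{ham_index}, then homotopy invariance, and then additivity and Proposition \ref{local_index}, we find
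\[
c_S(\alpha)=\ind(v,U;\alpha)=\ind(u,U;\alpha)=\sum_{q\in U,\;u(q)=0}\alpha(q).
\]
Now take $\alpha=\mathbf{1}_{S'}$ and use \eqref{ndef}.
\end{proof}

For an arbitrary symplectic variety, $n_{S,S'}$ may be calculated in any affine open subset meeting $S$. So this completes the proof of Theorem \ref{thmB}.

\begin{corollary}
\label{links}
Let $X$ be a symplectic variety.
\begin{enumerate}
\item For every leaf $S'$, the extension by zero of the constant sheaf on $S'$ has effective characteristic cycle.
\item For every leaf $S$ in the singular locus, $\chi_c(L_S)\leq 0$.
\item If $x$ is an isolated singular point, then $\Eu_X(x)\leq 0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The cycle in (1) is $\sum_Sn_{S,S'}[\ol{T^*_SZ}]$. For (2), we have $\chi_c(L_S)=-\sum_{S'\neq S}n_{S,S'}$ by \eqref{DK}. For (3), we evaluate $\mathbf{1}_{X^{\sm}}=\sum_Sn_{S,X^{\sm}}\Eu_{\ol{S}}$ at $x$, to obtain $\Eu_X(x)=-n_{\{x\},X^{\sm}}$.
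\end{proof}

\begin{remark}
The boundary of a leaf has codimension at least two. So the sheaf in Corollary \ref{links}(1) is not a shifted perverse sheaf unless $S'$ is closed, and the effectivity of its characteristic cycle is not explained by perversity.
\end{remark}

\section{Singular supports}
\subsection{Parity of stalks}
Theorem \ref{thmB} controls the sign of the coefficients in \eqref{DK}. For the remaining factors we use the following result, which is proved in Appendix \ref{parity_app}.

\begin{proposition}
\label{parity}
If $X$ is a symplectic variety, then $\CH^i(\ICS_X)=0$ for all odd $i$.
\end{proposition}

\begin{corollary}
\label{parity_all}
Let $\CF$ be as in Theorem \ref{thmA}. Then $\CH^i(\CF)=0$ for all odd $i$.
\end{corollary}
\begin{proof}
We may assume that $\CF=\ICS_{\ol{S}}(\CL)$, for a local system $\CL$ on a leaf $S$. Let $X'\rightarrow\ol{S}$ be the normalisation, which is a symplectic variety by Theorem \ref{Kaledin}. The complement of $S$ in $X'$ has codimension at least two, so $\CL$ extends to the smooth locus of $X'$. Since $\CF$ is the direct image of $\ICS_{X'}(\CL)$ along a finite morphism, it is enough to consider the stalks of $\ICS_{X'}(\CL)$.
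\smallbreak
By Theorem \ref{conical}, the analytic germ of $X'$ at any point is the germ of a conical symplectic variety $C$ at its vertex. Using the contracting action, we extend $\CL$ from a neighbourhood of the vertex to all of $C^{\sm}$. Symplectic singularities are canonical \cite{Bea00}, so by Braun's finiteness theorem for regional fundamental groups \cite{Bra21}, the group $\pi_1(C^{\sm})$ is finite.
\smallbreak
Let $\rho\colon C'\rightarrow C$ be the normalisation of $C$ in the universal cover of $C^{\sm}$. The form $\rho^*\sigma$ is symplectic away from a subset of codimension at least two, and hence on the whole smooth locus of $C'$. It extends to any resolution of $C'$ that dominates a resolution of $C$. So $C'$ is a symplectic variety. Finally, $\ICS_C(\CL)$ is a summand of a direct sum of copies of $\rho_*\ICS_{C'}$, and we apply Proposition \ref{parity} to $C'$.
\end{proof}

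\subsection{The intersection complex}
\begin{proof}[Proof of Theorem \ref{thmA}]
By Corollary \ref{parity_all} we have $\chi_{S'}(\CF)=h_{S'}(\CF)$ for all leaves $S'$. So \eqref{DK} becomes
\begin{equation}
\label{positive_formula}
m_S(\CF)=h_S(\CF)+\sum_{S'\neq S}n_{S,S'}\,h_{S'}(\CF),
\end{equation}
in which every term is nonnegative by Theorem \ref{thmB}. This proves the inequality.
\smallbreak
The sheaf $\CH^{-\dim(S')}(\ICS_{\ol{S'}})$ has a nonzero stalk at every point of $\ol{S'}$. So $m_S(\ICS_{\ol{S'}})\geq 1$ for every leaf $S\subset\ol{S'}$. The union of the conormal bundles of these leaves is closed, by \eqref{WhitA}, and the description of the singular support follows.
\end{proof}

\begin{corollary}
Let $X$ be a symplectic variety.
\begin{enumerate}
\item The characteristic cycle of $\ICS_X$ is irreducible if and only if $X$ is smooth.
\item Let $\CL$ be an irreducible local system on a leaf $S$. If $\ICS_{\ol{S}}(\CL)$ has irreducible singular support, then it is clean, i.e. its stalks and costalks vanish on $\ol{S}\setminus S$.
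\end{enumerate}
\end{corollary}
\begin{proof}
A symplectic variety is smooth if and only if it has a single leaf, which gives (1). For (2) we apply Theorem \ref{thmA} to $\ICS_{\ol{S}}(\CL)$ and to its Verdier dual, which has the same singular support.
\end{proof}

\begin{remark}
The formula \eqref{DK} and Theorem \ref{thmB} apply to sheaves over any field, but Theorem \ref{thmA} does not. For $X=\BC^2/\{\pm 1\}$ we have $n_{\{0\},X^{\sm}}=0$. Over $\mathbb{F}_2$, the stalk of the intersection complex at the origin is one-dimensional in each of the degrees $-2$ and $-1$. So its microlocal multiplicity there is zero.
\end{remark}

\section{Moduli spaces}
The following spaces, with their reduced structure, are symplectic varieties:
\begin{itemize}
\item Nakajima quiver varieties \cite{BS21};
\item the $\mathrm{GL}_r$ character variety of a closed Riemann surface of genus $g\geq 2$ \cite{BS23};
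\item the moduli space of semistable Higgs bundles of rank $r$ and degree zero on a smooth projective curve of genus $g\geq 2$ \cite{Tir19};
\item the singular moduli spaces of sheaves on K3 and Abelian surfaces studied in \cite{KLS06}.
\end{itemize}
So Theorem \ref{thmA} determines the singular support of the intersection complex for all of them. Most members of the last three families have no symplectic resolution.
\smallbreak
We finish by making the lower bound explicit for curves. Let $\CM$ be the character variety or the Higgs moduli space above. Let $x\in\CM$ represent $\bigoplus_iE_i^{\oplus\dd_i}$, where the $E_i$ are pairwise non-isomorphic simple (respectively, stable) objects. Let $Q$ be a quiver whose double is the Ext quiver of the $E_i$. We denote by $C_{Q,\dd}(q)$ the cuspidal polynomial of Bozec and Schiffmann \cite{BoS19}.

\begin{corollary}
\label{moduli}
If $S$ is the leaf through $x$, then $m_S(\ICS_{\CM})\geq C_{Q,\dd}(1)\geq 1$.
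\end{corollary}
\begin{proof}
Let $\CM_{\dd}(\Pi_Q)$ be the coarse moduli space of $\dd$-dimensional modules over the preprojective algebra of $Q$. By \cite[Thm.5.11]{Dav24}, the pointed spaces $(\CM,x)$ and $(\CM_{\dd}(\Pi_Q),0)$ have a common \'etale neighbourhood, over which the two moduli stacks agree. The variety $\CM_{\dd}(\Pi_Q)$ is a cone, so
\[
h_S(\ICS_{\CM})=\dim\IH^{\bullet}(\CM_{\dd}(\Pi_Q)).
\]
Simple (respectively, stable) objects are dense in $\CM$ \cite{Sim94}, so there is a simple $\Pi_Q$-module of dimension $\dd$. For such $\dd$, the polynomial $C_{Q,\dd}$ is the intersection Poincar\'e polynomial of $\CM_{\dd}(\Pi_Q)$, up to the normalisation of degrees \cite{DHS23}. Now apply Theorem \ref{thmA}.
\end{proof}

\appendix
\section{Local intersection cohomology of symplectic singularities}
\label{parity_app}
In this appendix we prove Proposition \ref{parity}. For an irreducible variety $X$ of dimension $n$, we lift $\ICS_X$ to a pure Hodge module of weight $n$, and set
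\[
\IOm_X^p\coloneqq\Gr^F_{-p}\DR(\ICS_X)[p-n].
\]
This is a bounded complex with coherent cohomology. We use the following facts from Saito's theory \cite{Sai88,Sai90}; see \cite[Sec.4]{KS21} for a summary.
\begin{itemize}
\item[(a)] The complex $\IOm^p_X$ restricts to $\Omega^p$ on $X^{\sm}$, and its formation commutes with \'etale pullback. Also $\IOm^p_{X\times\BA^2}\cong\bigoplus_j\IOm_X^{p-j}\boxtimes\Omega^j_{\BA^2}$.
\item[(b)] We have $\CH^q(\IOm^p_X)=0$ unless $0\leq q\leq n-p$.
\item[(c)] The Grothendieck dual of $\IOm^p_X$ is $\IOm^{n-p}_X[n]$. So by local duality, if $\eta$ is a scheme-theoretic point of codimension $e$, then $\HO^j_{\eta}(\IOm^p_X)$ vanishes if and only if $\CH^{e-j}(\IOm_X^{n-p})_{\eta}$ does.
\item[(d)] If $\pi\colon Y\rightarrow X$ is a projective resolution, the decomposition theorem realises $\IOm^p_X$ as a summand of $R\pi_*\Omega^p_Y$. It also realises the spectral sequence $E_1^{p,q}=\HO^q(X,\IOm^p_X)\Rightarrow\IH^{p+q}(X)$ as a summand of the Hodge--de Rham spectral sequence of $Y$, and $\IH^k(X)$ as a summand of the mixed Hodge structure $\HO^k(Y)$.
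\end{itemize}
We will prove Proposition \ref{parity} by induction, along with the support estimate
\begin{equation}
\label{estimate}
\codim\supp\CH^q(\IOm^p_X)\geq 2q+2\qquad\textrm{for all }p\textrm{ and all }q>0.
\end{equation}
We begin with three lemmas.

\begin{lemma}
\label{rigid}
Let $X$ be a normal variety satisfying \eqref{estimate}. Then any morphism $\IOm^p_X\rightarrow\IOm^{p'}_X$ that is an isomorphism on $X^{\sm}$ is an isomorphism.
\end{lemma}
\begin{proof}
Assume that the cone $K$ is nonzero, and let $\eta$ be a generic point of its support. It has codimension $e\geq 2$. Set $c=\lfloor e/2\rfloor-1\geq 0$. By \eqref{estimate}, the stalk at $\eta$ of every $\IOm^i_X$ lies in degrees at most $c$, and so the same is true of $K_{\eta}$. By (c), we have $\HO^j_{\eta}(\IOm^i_X)=0$ for $j<e-c$, and in particular for $j\leq c+1$. So $\HO^j_{\eta}(K)=0$ for $j\leq c$. But $\HO^j_{\eta}(K)=\CH^j(K)_{\eta}$ by the choice of $\eta$. Thus $K_{\eta}=0$, a contradiction.
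\end{proof}

\begin{lemma}
\label{split}
Let $C$ be a conical symplectic variety whose vertex lies on a leaf of positive dimension. Then $C\cong C'\times\BA^2$ for a symplectic variety $C'$.
\end{lemma}
\begin{proof}
Write $C=\Spec(R)$. The Poisson bracket has degree $-\ell$, and does not vanish at the vertex. So there are homogeneous elements $a,b\in R$ of positive degrees with $\{a,b\}=1$, and these degrees add up to $\ell$. The derivations $\{a,-\}$ and $\{-,b\}$ commute. They have negative degree, and so are locally nilpotent. They act on $\BC[a,b]$ as $\partial_b$ and $\partial_a$. It follows that $R=R'[a,b]$, where $R'$ is their common kernel. This is a tensor product decomposition of Poisson algebras. So $C'=\Spec(R')$ is normal, and its smooth locus is symplectic. The symplectic form extends to a resolution $Y'$ of $C'$, since $\sigma$ extends to $Y'\times\BA^2$.
\end{proof}

In the next lemma $X$ is a conical symplectic variety of dimension $n$, and $\pi\colon Y\rightarrow X$ is a $\BC^*$-equivariant projective resolution that is an isomorphism over $X^{\sm}$. A subscript $w$ denotes the part of $\BC^*$-weight $w$, with the convention that functions on $X$ have nonnegative weights.

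\begin{lemma}
\label{weights}
\begin{enumerate}
\item The $\BC^*$-weights of $\HO^q(Y,\Omega^p_Y)$ are nonnegative, and those of $\HO^q_{\pi^{-1}(0)}(Y,\Omega^p_Y)$ are nonpositive.
\item The Hodge structure on $\HO^k(Y)$ is pure of weight $k$. The part of the Hodge--de Rham spectral sequence of $\BC^*$-weight zero degenerates, and induces the Hodge filtration on $\HO^k(Y,\BC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fixed locus of $Y$ is projective, and every point has a limit as $t\rightarrow 0$. So $Y$ has a Bia\l{}ynicki-Birula stratification by affine bundles $Y_F\rightarrow F$ over the components $F$ of the fixed locus; see \cite[Sec.1]{HRV15}. The strata can be ordered so that each initial union is open. Write $T_Y\lvert_F=T_F\oplus N_+\oplus N_-$, where $N_+$ is tangent to $Y_F$, and let $c_F$ be the rank of $N_-$. With our convention, $N_+^{\vee}$ and $N_-$ have strictly positive weights.
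\smallbreak
We filter the local cohomology of $\Omega^p_Y$ along $Y_F$ by the order of the pole, and then by the order of vanishing along $F$. In each weight this gives a finite filtration, and the associated graded complex is
\[
R\Gamma\left(F,\;\Omega^p_Y\lvert_F\otimes\det(N_-)\otimes\Sym(N_-)\otimes\Sym(N_+^{\vee})\right)[-c_F].
\]
Moreover
\[
\Omega^p_Y\lvert_F\otimes\det(N_-)\cong\bigoplus_{i+j+k=p}\Omega^i_F\otimes\wedge^jN_+^{\vee}\otimes\wedge^{c_F-k}N_-.
\]
So all weights are nonnegative, and the part of weight zero is $R\Gamma(F,\Omega_F^{p-c_F})[-c_F]$. This proves the first half of (1), and the inequality
\begin{equation}
\label{BBineq}
\dim\HO^q(Y,\Omega^p_Y)_0\leq\sum_Fh^{p-c_F,q-c_F}(F).
\end{equation}
The second half of (1) follows, since $\HO^q_{\pi^{-1}(0)}(Y,\Omega^p_Y)$ is the graded dual of $\HO^{n-q}(Y,\Omega_Y^{n-p})$.
\smallbreak
The $F$ are smooth and projective, so by purity the Gysin sequences of the stratification break into short exact sequences. Thus $\HO^k(Y)$ is pure, and its Hodge numbers are given by the right hand side of \eqref{BBineq}. The weight zero part of the Hodge--de Rham spectral sequence converges to all of $\HO^{\bullet}(Y,\BC)$, since $\BC^*$ acts trivially on this space. So it degenerates, and \eqref{BBineq} is an equality. The limit filtration contains the Hodge filtration, which is defined using logarithmic forms. The graded pieces of the two filtrations have the same dimensions, so the filtrations agree.
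\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
We show by induction on $n=2m$ that every symplectic variety $X$ of dimension $n$ satisfies \eqref{estimate}, and that $\ICS_X$ has no stalks in odd degrees. There is nothing to prove if $n=0$, so let $n>0$. Both statements are \'etale local. So by Theorem \ref{conical} we may assume that $X$ is conical, and for the second statement we need only consider the stalk at the vertex.
\smallbreak
Set $V=X\setminus\{0\}$. The leaf through a point $x\in V$ contains the $\BC^*$-orbit of $x$, and so has positive dimension. Leaves are defined in terms of singular loci, so their dimensions are preserved by \'etale morphisms. By Theorem \ref{conical} and Lemma \ref{split}, near $x$ the variety $X$ is \'etale locally the product of $\BA^2$ with a symplectic variety of dimension $n-2$. By induction and (a), the variety $V$ satisfies \eqref{estimate}.
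\smallbreak
Let $\pi\colon Y\rightarrow X$ be as in Lemma \ref{weights}. In (d) we use the canonical splitting attached by Deligne \cite{Del94} to an equivariant $\pi$-ample line bundle. Being canonical, it commutes with the action of each $t\in\BC^*$. So
\[
A^{p,q}\coloneqq\HO^q(X,\IOm^p_X),\qquad B^{p,q}\coloneqq\HO^q(V,\IOm^p_X),\qquad \HO^q_{\{0\}}(X,\IOm^p_X)
\]
are graded summands of the corresponding groups for $\Omega^p_Y$. Since $X$ is affine, $A^{p,q}$ is the space of sections of $\CH^q(\IOm^p_X)$. Since $X$ is a cone, $\IH^k(X)\cong\CH^{k-n}(\ICS_X)_0$, and this vanishes for $k\geq n$. From (b), (d) and Lemma \ref{weights} we obtain:
\begin{itemize}
\item[(i)] $A^{p,q}$ has nonnegative weights, and vanishes if $p+q>n$;
\item[(ii)] the restriction $A^{p,q}_w\rightarrow B^{p,q}_w$ is an isomorphism for $w>0$;
\item[(iii)] $A^{p,q}_0\cong\Gr_F^p\IH^{p+q}(X)$, and so $A_0^{p,q}=0$ if $p+q\geq n$.
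\end{itemize}
If $p+q<n$ then $\HO^q_{\{0\}}(X,\IOm^p_X)=0$, by (b) and (c). Combined with (i)--(iii), this shows that $A^{p,q}\rightarrow B^{p,q}$ is injective for all $p$ and $q$.
\smallbreak
Let $p<m$. The form $\sigma$ is regular on $Y$, so we may consider the composition
\[
\IOm^p_X\rightarrow R\pi_*\Omega^p_Y\xrightarrow{\;\sigma^{m-p}\wedge\;}R\pi_*\Omega^{n-p}_Y\rightarrow\IOm^{n-p}_X.
\]
It is an isomorphism on $X^{\sm}$, and therefore on $V$, by Lemma \ref{rigid}. It raises weights by $(m-p)\ell>0$. So for $w\geq 0$ there is an injection
\[
A^{p,q}_w\hookrightarrow B^{p,q}_w\cong B^{n-p,q}_{w+(m-p)\ell}\cong A^{n-p,q}_{w+(m-p)\ell}.
\]
By (i), the target vanishes when $q>p$. We conclude that
\begin{equation}
\label{above_diag}
A^{p,q}=0\qquad\textrm{if }p<m\textrm{ and }q>p.
\end{equation}

Next we prove \eqref{estimate} for $X$. It holds on $V$, and the vertex has codimension $2m$, so it is enough to show that $A^{p,q}=0$ for all $q\geq m$. By \eqref{above_diag} and (i), the only case left is $p=q=m$, and by (iii) we need only consider weights $w>0$. Cartan's formula for the Euler vector field on $Y$ shows that the complex $(\HO^m(Y,\Omega^{\bullet}_Y)_w,d)$ is exact. By (d), its summand $A^{\bullet,m}_w$ is also exact. Since $A^{m-1,m}=A^{m+1,m}=0$, we find $A^{m,m}_w=0$, as required.
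\smallbreak
Finally, let $k<n$ be odd. By (d) and Lemma \ref{weights}, the Hodge structure $\IH^k(X)$ is pure of weight $k$. If $p+q=k$ and $p<q$, then $p<m$, so its Hodge number $h^{p,q}$ vanishes by (iii) and \eqref{above_diag}. By Hodge symmetry $\IH^k(X)=0$. Since $n$ is even, the stalk of $\ICS_X$ at the vertex lies in even degrees.
\end{proof}

\end{document}
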